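\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\newcommand{\defit}[1]{\textsf{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
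\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\setlist[enumerate,1]{itemsep=0.05cm,label=\textup{(\arabic*)}}

\title[Class groups via greatest common divisors]{Class Groups of Upper Cluster Algebras via Greatest Common Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pompili's formula for the class group of an upper cluster algebra that has full rank or, more generally, satisfies the starfish condition at one seed. The isomorphism is explicit: it sends an ideal to the ratios of its greatest common divisors in the initial Laurent polynomial ring and in the adjacent ones. The proof uses no prime ideals, no approximation theorem, and no theorem of Nagata. The same map computes the class group of every upper cluster algebra that is a Krull domain. We also include a self-contained count of the height-1 prime ideals in each class.
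\end{abstract}

\maketitle

\section*{Introduction}

An upper cluster algebra \cite{BFZ05} is an intersection of Laurent polynomial rings, one for each seed in a mutation class. All of these rings are factorial, but their intersection need not be. When it is a Krull domain, its factorizations are governed by its class group and by the way the height-1 prime ideals are distributed over the classes.

Geiss, Leclerc, and Schr\"oer \cite{GLS13} asked when cluster algebras are factorial and gave the first criteria. Garcia Elsener, Lampe, and Smertnig \cite{GELS19} proved that a cluster algebra that is a Krull domain has a free class group, and found its rank for acyclic seeds. Cao, Keller, and Qin \cite{CKQ22} showed that a full rank upper cluster algebra is factorial exactly when the exchange polynomials $f_1,\dots,f_n$ of a seed are irreducible. Pompili \cite[Theorem 3.8]{Pom23} then determined the whole class group: if $\UU$ has full rank, or merely satisfies the starfish condition at the given seed, and $f_i$ has $l_i$ irreducible factors, then
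\[
\CC(\UU)\cong\ZZ^{\,l_1+\dots+l_n-n}.
\]
She also proved that, whenever $\UU$ is a Krull domain over the ground ring $K$, its class group is free of rank $t-n$ and every class contains exactly $|K|$ height-1 prime ideals \cite[Theorem 3.4]{Pom23}. Here $t$ is the number of height-1 primes containing an initial exchangeable variable.

The proof of the formula in \cite{Pom23} goes through the height-1 spectrum of $\UU$. It starts from a presentation of $\CC(\UU)$ that is derived from Nagata's theorem in \cite{GELS19}. It then shows, by the approximation theorem, that every height-1 prime survives in the initial Laurent ring or in an adjacent one. Finally, it matches the primes containing $x_i$ with the factors of $f_i$. The later work on generalized cluster algebras \cite{Pom24} starts from the same presentation. The finite Laurent intersection rings of Pompili and Smertnig \cite{PS26}, from which the formula can also be recovered, are likewise treated through Nagata's theorem and the height-1 spectrum.

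In this paper we show that none of these three steps is needed. Take the greatest common divisors $d_0,d_1,\dots,d_n$ of an ideal in the initial Laurent ring and in its $n$ neighbors. Up to a unit, $d_i/d_0$ is a product of powers of the irreducible factors of $f_i$. The exponents, read modulo $(1,\dots,1)$, detect the class of the ideal, and the ideals $(x_i,p)$ with $p$ a factor of $f_i$ give the standard basis vectors. This is the entire proof (see Theorem~\ref{thm:main}). It uses only unique factorization in Laurent polynomial rings, and it also gives a basis of the class group. To cover the results of \cite{Pom23} on class groups in full, we then treat arbitrary Krull upper cluster algebras with the same map (Theorems~\ref{thm:krull} and~\ref{thm:primes}).

The ideas have predecessors. The ratios $d_i/d_0$ form a \v{C}ech cocycle, and Gross, Hacking, and Keel \cite[Section 4]{GHK15} use cocycles on the initial and adjacent tori to compute Picard groups of cluster $\mathcal X$-varieties. Our argument is a ring-theoretic counterpart of theirs, which needs no comparison between $\UU$ and a glued scheme. Lemma~\ref{lem:closure} is an elementary case of the familiar description of divisorial closures by overrings, cf.\ \cite{And88,Fos73}. Lemma~\ref{lem:squarefree} is essentially \cite[Proposition 2.3]{GELS19}. The last step of Theorem~\ref{thm:krull} and the construction in Theorem~\ref{thm:primes} are adapted from \cite[Section 3]{GELS19} and \cite{Pom23}. We prove all of these statements here.

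Section~\ref{sec:prelim} fixes the definitions and contains two observations on exchange relations. Section~\ref{sec:gcd} constructs the map on class groups for any finite intersection of factorial localizations. Section~\ref{sec:class} applies it to upper cluster algebras.

\subsection*{Notations and assumptions}
We keep the conventions of \cite{Pom23}. The ground ring $K$ is $\ZZ$ or a field of characteristic zero. There are $n\ge0$ exchangeable and $m\ge 0$ frozen variables, with $n+m>0$, and the frozen ones are inverted. If $K$ is a field, no exchangeable index is isolated, that is, the exchange matrix has no zero column. We write $A^\times$ for the unit group of a ring $A$ and $[a,b]$ for an interval of integers. Fractional ideals are always non-zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and upper cluster algebras}
Fix a \defit{seed} $\Sigma=(\x,\y,B)$. Thus $\x=(x_1,\dots,x_n)$ and $\y=(x_{n+1},\dots,x_{n+m})$ together are algebraically independent over $K$, and $B=(b_{ki})$ is an integer $(n+m)\times n$ matrix whose top $n\times n$ block is skew-symmetrizable. Let $\FF$ be the quotient field of $K[\x,\y]$. For $i\in[1,n]$, the \defit{exchange polynomial}
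\[
f_i=\prod_{b_{ki}>0}x_k^{b_{ki}}+\prod_{b_{ki}<0}x_k^{-b_{ki}}
\]
does not involve $x_i$, because $b_{ii}=0$. \defit{Mutation} in direction $i$ replaces $x_i$ by $x_i'=f_i/x_i$, and changes $B$ by the rule of \cite{FZ02}, which we will not need.

Every seed has a Laurent polynomial ring over $K$ in its $n+m$ variables. We write $\LL_0$ for that of $\Sigma$ and $\LL_i$ for that of its mutation in direction $i$. The \defit{upper cluster algebra} $\UU=\UU(\Sigma)\subseteq\FF$ is the intersection of the Laurent polynomial rings of all seeds obtained from $\Sigma$ by iterated mutation.

\begin{definition}[\cite{Pom23}]
The algebra $\UU$ satisfies the \defit{starfish condition} at $\Sigma$ if $\UU=\LL_0\cap\LL_1\cap\dots\cap\LL_n$.
\end{definition}

If $B$ has rank $n$, then the starfish condition holds at every seed \cite[Corollary 1.9]{BFZ05}.

\begin{lemma}\label{lem:local}
We have $K[\x,\y]\subseteq\UU$, and each of $\LL_0,\dots,\LL_n$ is the localization of $\UU$ at the monomials in its $n+m$ variables.
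\end{lemma}

\begin{proof}
Since $\UU\subseteq\LL_i$, it suffices to know that all $x_j$ and $x_j'$ lie in $\UU$. Under the starfish condition this is immediate: $x_i=f_i/x_i'$ gives $K[\x,\y]\subseteq\LL_i$, and then $x_j'=f_j/x_j\in\LL_i$ for $j\ne i$. In general it follows from the Laurent phenomenon \cite[Theorem 3.1]{FZ02}, by which a variable of one seed is a Laurent polynomial in the variables of any mutation-equivalent seed.
\end{proof}

Let $l_i$ be the number of irreducible factors of $f_i$ in $K[\x,\y]$. Our assumptions ensure that $f_i$ is not a unit, so $l_i\ge1$.

\begin{lemma}\label{lem:squarefree}
The polynomial $f_i$ has no repeated factor, and its $l_i$ irreducible factors are pairwise non-associated primes of $\LL_i$.
\end{lemma}

\begin{proof}
If the $i$-th column of $B$ is zero, then $K=\ZZ$ and $f_i=2$, and there is nothing to prove. Otherwise $f_i$ is a sum of two distinct monomials without common variable, so no variable and no non-unit of $K$ divides it. If $b_{ki}\neq0$, a repeated factor would divide $\partial f_i/\partial x_k$, which is a non-zero integer times a monomial. Hence there is no repeated factor. The factors of $f_i$ do not involve $x_i$ and are not associated to variables, so they stay prime and pairwise non-associated in $\LL_i$.
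\end{proof}

\subsection{Class groups}
We refer to \cite[Chapters I and II]{Fos73} for this subsection. Let $A$ be a domain with quotient field $F$. The \defit{divisorial closure} $\fa_v=(A:(A:\fa))$ of a fractional ideal $\fa$ is the intersection of the principal fractional ideals that contain $\fa$. One calls $\fa$ \defit{divisorial} if $\fa=\fa_v$.

The domain $A$ is a \defit{Krull domain} if its localizations at height-1 primes are discrete valuation rings with intersection $A$, and each non-zero element lies in only finitely many height-1 primes. A finite intersection of factorial domains with the same quotient field is a Krull domain. The divisorial ideals of a Krull domain include the height-1 primes and form a group under $(\fa,\fb)\mapsto(\fa\fb)_v$. The \defit{class group} $\CC(A)$ is the quotient of this group by the principal ideals. It is trivial if and only if $A$ is factorial. We write $[\fa]$ for the class of $\fa_v$.

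\subsection{Greatest common divisors}
Let $R$ be a factorial domain with $A\subseteq R\subseteq F$. For a prime element $p$ of $R$, let $\ord_p$ denote the exponent of $p$ in an element of $F^\times$. A \defit{gcd in $R$} of a fractional ideal $\fa$ of $A$ is an element $d\in F^\times$ such that
\[
\ord_p(d)=\min\{\,\ord_p(a)\mid 0\ne a\in\fa\,\}\qquad\text{for all primes $p$ of $R$.}
\]
It exists because $\fa$ has a common denominator, it is unique up to $R^\times$, and it can be computed from any generating set of $\fa$. The following properties are clear from the definition.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $dR$ is the smallest principal fractional ideal of $R$ that contains $\fa$.
\item\label{G2} A gcd of $\fa$ times a gcd of $\fb$ is a gcd of $\fa\fb$.
\item\label{G3} A gcd in $R$ is also a gcd in every localization of $R$.
\end{enumerate}

\section{Intersections of Factorial Localizations}\label{sec:gcd}

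In this section $A$ is a domain such that
\[
A=R_0\cap R_1\cap\dots\cap R_h,\qquad\text{where each $R_i=S_i^{-1}A$ is factorial.}
\]
Put $R_{ij}=S_i^{-1}R_j=S_j^{-1}R_i$. Given a fractional ideal $\fa$ of $A$, let $d_i$ be a gcd of $\fa$ in $R_i$. By \ref{G3}, both $d_i$ and $d_j$ are gcds of $\fa$ in $R_{ij}$, so
\begin{equation}\label{eq:unit}
d_j/d_i\in R_{ij}^\times .
\end{equation}

\begin{lemma}\label{lem:closure}
We have $\fa_v=d_0R_0\cap\dots\cap d_hR_h$. In particular, $d_i$ is also a gcd of $\fa_v$ in $R_i$.
\end{lemma}

\begin{proof}
If $\fa\subseteq cA$, then $\bigcap_i d_iR_i\subseteq\bigcap_i cR_i=cA$ by \ref{G1}. Hence $\bigcap_i d_iR_i\subseteq\fa_v$. Conversely, fix $i$. By \eqref{eq:unit} there is $s\in S_i$ with $sd_j/d_i\in R_j$ for all $j$. Then $(s/d_i)\fa\subseteq\bigcap_jR_j=A$, and therefore $\fa_v\subseteq(d_i/s)A\subseteq d_iR_i$. The last claim follows from $\fa\subseteq\fa_v\subseteq d_iR_i$.
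\end{proof}

Consider the cokernel of the diagonal map
\[
G=\coker\Bigl(R_0^\times\longrightarrow\prod_{i=1}^hR_{0i}^\times/R_i^\times\Bigr).
\]
By \eqref{eq:unit}, the tuple $(d_1/d_0,\dots,d_h/d_0)$ defines an element $\delta(\fa)\in G$. It does not depend on the choice of the gcds.

\begin{proposition}\label{prop:delta}
The rule $[\fa]\mapsto\delta(\fa)$ is an injective homomorphism $\CC(A)\to G$.
\end{proposition}

\begin{proof}
The map $\delta$ is multiplicative by \ref{G2}, satisfies $\delta(\fa_v)=\delta(\fa)$ by Lemma~\ref{lem:closure}, and is trivial on principal ideals. So it induces a homomorphism on $\CC(A)$. If $\delta(\fa)$ is trivial, there is $\varepsilon\in R_0^\times$ with $d_i/d_0\in\varepsilon R_i^\times$ for all $i\in[1,h]$. Then $d=\varepsilon d_0$ is a gcd of $\fa$ in each of $R_0,\dots,R_h$, and Lemma~\ref{lem:closure} gives $\fa_v=\bigcap_i dR_i=dA$.
\end{proof}

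\section{Class Groups of Upper Cluster Algebras}\label{sec:class}

We first apply Proposition~\ref{prop:delta} to the rings $\LL_0,\dots,\LL_n$. This gives the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\UU$ satisfies the starfish condition at $\Sigma$, for instance that $B$ has full rank. Then $\UU$ is a Krull domain and
\[
\CC(\UU)\;\cong\;\bigoplus_{i=1}^n\ZZ^{l_i}/\ZZ(1,\dots,1)\;\cong\;\ZZ^r,\qquad r=\sum_{i=1}^nl_i-n .
\]
A basis is given by the classes of the ideals $x_i\UU+p\,\UU$, where $i\in[1,n]$ and $p$ runs through all but one of the irreducible factors of $f_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local}, Section~\ref{sec:gcd} applies with $R_i=\LL_i$. In particular, $\UU$ is a Krull domain. In $\LL_i$, the variable $x_i$ is associated to $f_i$, and the other $x_j$ are units. So $R_{0i}=\LL_i[f_i^{-1}]$, and by Lemma~\ref{lem:squarefree} the group $R_{0i}^\times/\LL_i^\times\cong\ZZ^{l_i}$ has the irreducible factors of $f_i$ as a basis. The group $\LL_0^\times$ is generated by $K^\times$ and $x_1,\dots,x_{n+m}$. In $\ZZ^{l_i}$, the generator $x_i$ maps to $(1,\dots,1)$ and all the others map to $0$. Thus
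\[
G=\bigoplus_{i=1}^n\ZZ^{l_i}/\ZZ(1,\dots,1).
\]

Let $p$ be an irreducible factor of $f_i$. The ideal $x_i\UU+p\,\UU$ has gcd $p$ in $\LL_i$, where $p$ divides $x_i$. It has gcd $1$ in every other $\LL_j$, where $x_i$ is a unit. So $\delta$ sends it to the basis vector of $\ZZ^{l_i}$ indexed by $p$. Hence the injection of Proposition~\ref{prop:delta} is onto. Finally, any $l_i-1$ of these vectors form a basis of $\ZZ^{l_i}/\ZZ(1,\dots,1)$.
\end{proof}

\begin{corollary}[{\cite{CKQ22,Pom23}}]
Under the starfish condition at $\Sigma$, the algebra $\UU$ is factorial if and only if $f_1,\dots,f_n$ are irreducible.
\end{corollary}

\begin{example}
Let $K=\mathbb Q$ and $B=\left(\begin{smallmatrix}0&3\\-3&0\end{smallmatrix}\right)$, so that $f_1=1+x_2^3$ and $f_2=1+x_1^3$. Then $\CC(\UU)\cong\ZZ^2$, with basis the classes of $(x_1,1+x_2)$ and $(x_2,1+x_1)$.
\end{example}

For the rest of the paper we drop the starfish condition and assume only that $\UU$ is a Krull domain. Let $\fp_1,\dots,\fp_t$ be the height-1 primes that contain one of $x_1,\dots,x_n$. Since frozen variables are units, these are exactly the height-1 primes containing
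\[
X=x_1\cdots x_{n+m}.
\]
Let $v_j$ be the valuation of $\UU_{\fp_j}$, and put $\vv=(v_1,\dots,v_t)\colon\FF^\times\to\ZZ^t$. As $\LL_0=\UU[X^{-1}]$, the remaining height-1 primes are the ideals $u\LL_0\cap\UU$, where $u$ is a prime of $\LL_0$, determined up to $\LL_0^\times$.

\begin{theorem}\label{thm:krull}
If $\UU$ is a Krull domain, then $\CC(\UU)$ is free abelian of rank $t-n$.
\end{theorem}

\begin{proof}
If $X\notin\fp$, then $\LL_0\subseteq\UU_\fp$. Hence $\UU=\LL_0\cap\UU_{\fp_1}\cap\dots\cap\UU_{\fp_t}$, and Section~\ref{sec:gcd} applies with $R_0=\LL_0$ and $R_j=\UU_{\fp_j}$. Now $R_{0j}=\FF$, and $v_j$ identifies $\FF^\times/R_j^\times$ with $\ZZ$. The ideal $\fp_j$ has a uniformizer as its gcd in $R_j$, and has gcd $1$ in the other rings. So $\delta(\fp_j)$ is the image of the $j$-th standard basis vector, and $\delta$ is an isomorphism
\begin{equation}\label{eq:presentation}
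\CC(\UU)\cong\ZZ^t/\langle\vv(x_1),\dots,\vv(x_n)\rangle .
\end{equation}

For $i\in[1,n]$, choose an irreducible factor $p$ of $f_i$. By Lemmas~\ref{lem:local} and~\ref{lem:squarefree}, $p\LL_i\cap\UU$ is a height-1 prime whose valuation $\ord_p$ is $1$ on $x_i$ and $0$ on the other $x_k$. It is therefore one of the $\fp_j$. So the $n\times t$ matrix with rows $\vv(x_i)$ contains the $n\times n$ identity matrix among its columns. The other $t-n$ standard basis vectors thus give a basis of the quotient \eqref{eq:presentation}.
\end{proof}

\begin{theorem}\label{thm:primes}
If $\UU$ is a Krull domain, then each class of $\CC(\UU)$ contains exactly $|K|$ height-1 prime ideals.
\end{theorem}

\begin{proof}
There are at most $|K|$ height-1 primes altogether, because $|\LL_0|=|K|$ is infinite. If $n+m=1$, then there are at most two seeds and $\CC(\UU)=0$ by Theorem~\ref{thm:main}. In this case the primes $1+\lambda x_1$ of $\LL_0$, with $0\ne\lambda\in K$, suffice. So let $n+m\ge2$, put $z=x_2$, and write
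\[
\LL_0=D[z^{\pm1}],\qquad D=K[X^{\pm1},x_3^{\pm1},\dots,x_{n+m}^{\pm1}].
\]

All entries of $\vv(X)$ are positive, so under \eqref{eq:presentation} any given class is represented by a vector $-\mathbf e$ with $\mathbf e=(e_j)\in\NN_0^t$. There is a non-zero $a\in\UU$ with $\vv(a)=\mathbf e$. Indeed, for $t=0$ take $a=1$. Otherwise choose $c_j\in\UU$ with $v_j(c_j)=e_j$ and $s_j\in\UU\setminus\fp_j$ lying in all the other $\fp_k$, and take $a=\sum_jc_js_j^M$ with $M$ larger than all $e_j$.

Write $a=\sum_{k=\alpha}^{\beta}a_kz^k$ with $a_k\in D$ and $a_\alpha\ne0$. Fix a positive integer $N$ larger than $\beta$ and all $e_j$, and set
\[
u_\lambda=(Xz)^N+(1+\lambda X)\,a\qquad(0\neq\lambda\in K).
\]
Since $X\in\fp_j$, we have $v_j(1+\lambda X)=0$ and $v_j((Xz)^N)>e_j$. Hence $\vv(u_\lambda)=\mathbf e$.

The elements $1+\lambda X$ are pairwise non-associated primes of $D$. Discard the finitely many $\lambda$ for which $1+\lambda X$ divides $a_\alpha$. For the others, $z^{-\alpha}u_\lambda\in D[z]$ is an Eisenstein polynomial at $1+\lambda X$, with leading coefficient $X^N\in D^\times$. These polynomials are distinct, have the same leading coefficient, and have non-zero constant terms. So the $u_\lambda$ are pairwise non-associated primes of $\LL_0$, and they give $|K|$ distinct height-1 primes $\fq_\lambda=u_\lambda\LL_0\cap\UU$.

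The ideal $\fq_\lambda$ has gcd $u_\lambda$ in $\LL_0$. It has gcd $1$ in each $\UU_{\fp_j}$, because $\fq_\lambda\ne\fp_j$. Therefore $\delta(\fq_\lambda)$ is represented by $-\vv(u_\lambda)=-\mathbf e$, that is, $\fq_\lambda$ lies in the given class.
\end{proof}

\begin{remark}
By Kainrath's theorem \cite[Theorem 1]{K99}, if a Krull domain has infinite class group and a height-1 prime in every class, then each non-empty finite subset of $\ZZ_{\ge2}$ is the set of factorization lengths of some element. As observed in \cite{Pom23}, Theorems~\ref{thm:krull} and~\ref{thm:primes} show that this applies to every upper cluster algebra that is a Krull domain but is not factorial.
\end{remark}

\end{document}
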